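\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Ld}{L^1_\delta}

\title{Regularization by noise for elliptic SPDEs with singular drifts in the full subcritical regime}
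\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for the elliptic system
\[
-\Delta u=\lambda b(u)+\xi,
\]
where $\xi$ is a white or coloured Gaussian noise and the drift $b$ is only integrable. We prove that a solution exists throughout the scaling-subcritical range of integrability exponents, and we give a counterexample in the whole supercritical range. For white noise in dimension three and an arbitrary bounded measurable drift, we show that the solution is unique when $\lambda$ is small. The equation has no time variable, so adaptedness cannot be used. The proofs rest instead on a Krylov-type estimate that holds simultaneously for all perturbations of the noise with integrable Laplacian. We obtain it from a martingale indexed by scales and a metric entropy bound.
\end{abstract}

\section{Introduction}

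This article is concerned with the elliptic stochastic partial differential equation (SPDE)
\begin{equation}\label{eq:main}
-\Delta u=\lambda b(u)+\xi\quad\text{in }D,\qquad u=0\quad\text{on }\partial D,
\end{equation}
where $D\subset\R^d$, $d\ge2$, is a bounded smooth domain, $u$ takes values in $\R^n$, $\lambda\in\R$, and $b\colon\R^n\to\R^n$ is a Borel function. The noise $\xi$ is Gaussian and stationary, and its roughness is described by the regularity index $H\in(0,1]$ of the solution of the linear problem. Spatial white noise corresponds to $H=\frac12$ if $d=3$ and to $H=1$ if $d=2$. We prove that \eqref{eq:main} has a solution for every $b\in L^p(\R^n)$, $p\in[1,\infty]$, and every $\lambda$, provided that
\begin{equation}\label{eq:cond_p}
\frac{Hn}{p}<2-H
\end{equation}
(Theorem~\ref{th:existence}, which also covers Morrey drifts). If the opposite strict inequality holds, then for some $b\in L^p(\R^n)$ there is almost surely no solution (Theorem~\ref{th:counter}). If $b$ is bounded and $H<\frac d{d+2}$, which includes white noise in dimension three, then the solution is unique for small $\lambda$ (Theorem~\ref{th:uniqueness}).

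Without noise, both existence and uniqueness fail for very simple drifts and all $\lambda>0$. Take $n=1$ and $\xi=0$. For $b=\operatorname{sign}$ there are at least three solutions: zero, a positive one and a negative one. For $b=\1_{(-\infty,0]}-\1_{(0,\infty)}$ the maximum principle shows that there is none. Our theorems are thus an instance of \emph{regularization by noise}.

For evolution equations this phenomenon is well understood. Stochastic differential equations (SDEs) with Brownian noise are well posed for bounded measurable drifts \cite{Zvo,Ver}, even path by path \cite{Davie}, and for subcritical integrable drifts \cite{KR}. For fractional Brownian noise of Hurst index $H$ in $\R^n$, Butkovsky, L\^e and Mytnik \cite{BLM} proved weak existence for $b\in L^p$ under the optimal condition $Hn/p<1-H$. Time-dependent drifts are treated in \cite{BG} and uniqueness in \cite{CG,Le,BLMa}. For the stochastic heat equation, Gy\"ongy and Pardoux \cite{GP} covered bounded measurable drifts, and unbounded and distributional drifts followed in \cite{AG,ABLM}. Hyperbolic equations in the plane are studied in \cite{BHR}.

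The elliptic theory is far less developed. Buckdahn and Pardoux \cite{BP} proved existence and uniqueness for \eqref{eq:main} with white noise in dimensions $d\le3$ when $\lambda b$ is continuous and nonincreasing; see \cite{GM} for approximations. Deterministic methods for discontinuous nonlinearities either rely on an order structure \cite{CH} or replace the equation by a differential inclusion \cite{Chang}. To our knowledge, neither existence nor uniqueness was known for \eqref{eq:main} with a general bounded measurable drift, and no range of admissible $L^p$ drifts had been identified.

The obstacle is the absence of time. The value of $u$ at any point depends on the noise in the whole domain. Hence It\^o's formula, Girsanov's theorem for adapted shifts, and stochastic sewing \cite{Le,BHK} do not apply to the solution. The path-by-path estimates of \cite{Davie,CG,BLMa} allow non-adapted perturbations, but they are exploited on successive short time intervals, and a boundary value problem cannot be solved in this way.

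We overcome this with an occupation estimate that holds, on a single event, for \emph{all} perturbations of the noise whose Laplacian is integrable (Theorem~\ref{th:krylov}). The bound is sublinear in the mass of the Laplacian precisely when \eqref{eq:cond_p} holds, and this yields an a priori estimate for solutions. Closing an a priori estimate by an occupation bound that is sublinear in the total variation of the perturbation is a technique from \cite{BLM,BG}, where the perturbation is an adapted process. To dispense with adaptedness, we reveal the noise scale by scale and combine concentration with a union bound over nets, as in the theory of spatially independent martingales of Shmerkin and Suomala \cite{SS}. The closest earlier uniform occupation bounds are those of Bass and Burdzy \cite{BB1,BB2}, for Brownian motion and all H\"older curves of order greater than $\frac12$, and of Holden and Sheffield \cite{HS}, for certain Gaussian fields and all $1$-Lipschitz surfaces. In our setting the perturbations may be unbounded, the field need not have a local time, and the precise growth in the size of the perturbation is essential.

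\smallskip
Section~\ref{s:results} states the results and Section~\ref{s:proofs} proves them. Standard tools and technical lemmas are collected in the Appendix.

\smallskip
\textbf{Convention on constants.} The letter $C$ stands for a finite positive constant that may differ between occurrences. Unless we say otherwise, it depends only on $d,n,H,D$ and the exponents in the statement at hand.

\section{Main results}\label{s:results}

We first fix the notation and the notion of solution. Let $d\ge2$, $n\ge1$, $H\in(0,1]$, and let $D\subset\R^d$ be a bounded domain with $C^\infty$ boundary. Put $\delta(x):=\operatorname{dist}(x,\partial D)$ and $\Ld:=L^1(D,\delta(x)\,dx)$. We write $G$ for the Green operator of $-\Delta$ in $D$ with zero boundary condition. It is defined on all of $\Ld$. The same symbols are used for spaces of scalar and of $\R^n$-valued functions.

The components of $\xi=(\xi^1,\dots,\xi^n)$ are independent centred Gaussian distributions on $\R^d$ with
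\begin{equation}\label{eq:noise}
\E\langle\xi^i,\phi\rangle^2=(2\pi)^{-d}\int_{\R^d}|\widehat\phi(q)|^2|q|^{4-d-2H}\,dq,\qquad \phi\in C_c^\infty(\R^d).
\end{equation}
This is white noise when $H=2-d/2$. We denote by $Z$ the unique function in $C(\overline D)$ with $-\Delta Z=\xi$ in $D$ and $Z=0$ on $\partial D$. It exists almost surely and belongs to $C^\theta(\overline D)$ for all $\theta<H$; see Section~\ref{s:noise}.

For a given realization of the noise, a \emph{solution} of \eqref{eq:main} is a function $u\in L^1(D)$ such that
\[
b(u)\in\Ld\qquad\text{and}\qquad u=Z+\lambda G\,b(u).
\]
The drift is a Borel function defined at every point. It is neither modified on a null set nor replaced by a multivalued map. We measure its singularity by the Morrey norms
\[
\|f\|_\alpha:=\sup_{y\in\R^n,\ 0<r\le1}r^{\alpha-n}\int_{B(y,r)}|f|,\qquad\alpha>0.
\]
This norm is finite with $\alpha=n/p$ if $f\in L^p(\R^n)$, $p<\infty$, and with every $\alpha>0$ if $f$ is bounded. Condition \eqref{eq:cond_p} becomes
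\begin{equation}\label{eq:cond}
\alpha H<2-H.
\end{equation}
It says that on a small ball of radius $\ell$, the contribution $\ell^{2-\alpha H}$ of the drift is dominated by the contribution $\ell^H$ of the noise.

Our first result is the following.

\begin{theorem}[Existence of solutions]\label{th:existence}
Suppose that \eqref{eq:cond} holds, and let $b\colon\R^n\to\R^n$ be a Borel function with $\|b\|_\alpha<\infty$.
\begin{enumerate}[\rm(i)]
\item Almost surely, for every $\lambda\in\R$, the solutions of \eqref{eq:main} form a nonempty compact subset of $C(\overline D)$. Every solution $u$ vanishes on $\partial D$ and satisfies $u-Z\in C^\gamma_{\rm loc}(D)$ for all $\gamma<2-\alpha H$. For fixed $\lambda$, one can choose a solution that is a universally measurable function of $Z$.
\item Let $b_j$ be Borel functions with $\sum_j\|b_j-b\|_\alpha<\infty$. Almost surely, for every $\lambda\in\R$, any sequence $(u_j)$ of solutions with drifts $b_j$ is relatively compact in $C(\overline D)$, and all its limit points solve \eqref{eq:main}.
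\end{enumerate}
\end{theorem}

For white noise and $b\in L^p(\R^n)$, the condition reads $p>n/3$ if $d=3$ and $p>n$ if $d=2$. In particular, in dimension three every integrable drift is admissible when $n\le2$. The solution is probabilistically strong for every $n$.

The next theorem shows that the range cannot be enlarged, except possibly by the case of equality in \eqref{eq:cond_p}, which we leave open.

\begin{theorem}[Nonexistence]\label{th:counter}
Let $p\in[1,\infty)$ satisfy $Hn/p>2-H$. There is a compactly supported $b\in L^p(\R^n)$ such that, almost surely, \eqref{eq:main} has no solution for any $\lambda>0$.
\end{theorem}

We turn to uniqueness. Elliptic problems with a non-monotone drift may have several solutions even if the drift is smooth, so it is natural to ask for uniqueness at weak coupling. For Lipschitz drifts this follows from the contraction principle. With noise, measurability is enough.

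\begin{theorem}[Uniqueness]\label{th:uniqueness}
Let $H<\frac d{d+2}$, and let $b\colon\R^n\to\R^n$ be a Borel function with $|b|\le1$. There is a random variable $\lambda_0>0$ such that, almost surely, \eqref{eq:main} has exactly one solution for every $|\lambda|\le\lambda_0$. Moreover, $\E\lambda_0^{-m}\le C(m,d,n,H,D)$ for all $m\ge1$.
\end{theorem}

This is an elliptic counterpart of the theorems of Veretennikov, Gy\"ongy--Pardoux and Davie. It applies to white noise in dimension three, but not in dimension two. We do not claim that the bound $d/(d+2)$ is optimal.

The main ingredient of the proofs is the following estimate. The function $h$ in it may depend on the noise in an arbitrary way.

\begin{theorem}[Uniform Krylov estimate]\label{th:krylov}
Suppose that \eqref{eq:cond} holds and let $\beta\in(\frac{\alpha H}{2-H},1)$. For every Borel function $f\colon\R^n\to[0,\infty]$ with $\|f\|_\alpha\le1$ there is a random variable $K$, with all moments bounded independently of $f$, such that almost surely
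\begin{equation}\label{eq:krylov}
\int_D f(Z+Gh)\,\delta\,dx\le K\bigl(1+\|h\|_{\Ld}\bigr)^\beta\qquad\text{for all }h\in\Ld.
\end{equation}
\end{theorem}

Here is an outline of the proofs. The counterexample is deterministic: a strongly attractive drift forces $u$ to vanish on a ball, which the noise does not permit (Section~\ref{s:counter}). For the positive results, we write the solution of the linear problem as a sum of independent fields with finite range of dependence (Lemma~\ref{l:noise}). Revealing them one at a time turns an additive functional into a martingale, whose $k$-th increment is a sum of $2^{kd}$ nearly independent terms. At the same scale, the potentials of measures of mass $V$ have entropy of order $V2^{k(d-2+H)}$, up to logarithms (Lemma~\ref{l:entropy}). Under \eqref{eq:cond}, concentration outweighs this entropy (Lemma~\ref{l:unit}), and Theorem~\ref{th:krylov} follows by scaling. Existence then comes from Schauder's theorem. Uniqueness comes from a signed version of the estimate and an energy inequality.

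\section{Proofs of the main results}\label{s:proofs}

We write $a:=\alpha H$. A \emph{dyadic cube} is a set $Q=x_Q+\ell U$, where $U:=[0,1)^d$, $\ell=\ell(Q)=2^{-m}$ with $m\ge0$, and $x_Q\in\ell\mathbb Z^d$. The open concentric cube of side $3\ell$ is denoted by $Q^*$, and $Q$ is called \emph{interior} if $Q^*\subset D$.

We fix a Whitney decomposition $\W$, that is, a partition of $D$ into interior dyadic cubes such that $\delta$ is comparable to $\ell(Q)$ on $Q^*$. Since $\partial D$ is smooth, a ball of radius $r\ge\ell/C$ meets at most $C(r/\ell)^{d-1}$ cubes of $\W$ of side $\ell$.

Let $\Gamma$ be the fundamental solution of $-\Delta$ in $\R^d$. Fix $\chi\in C_c^\infty(B(0,1))$ with $\chi=1$ on $B(0,\frac12)$, and put $\Gamma_j:=\Gamma\cdot(\chi(2^j\cdot)-\chi(2^{j+1}\cdot))$. Then $\Gamma=\Gamma(1-\chi)+\sum_{j\ge0}\Gamma_j$, the function $\Gamma_j$ is supported in $B(0,2^{-j})$, and
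\begin{equation}\label{eq:Gamma}
\|\nabla^i\Gamma_j\|_\infty\le C_i(j+1)2^{j(d-2+i)},\qquad\sum_{j\ge k}\|\Gamma_j\|_{L^1}\le C(k+1)4^{-k}.
\end{equation}

\subsection{Proof of Theorem~\ref{th:counter}: no solutions}\label{s:counter}

We start with a deterministic statement. Attractive point singularities also provide the counterexamples for SDEs in \cite{BLM,BG}. The mechanism here is the formation of a dead core, as in absorption problems \cite{Diaz}.

\begin{lemma}\label{l:deadcore}
Let $\lambda,\alpha>0$ and $\theta\in(0,1)$ satisfy $\theta(1+\alpha)>2$, and put
\begin{equation}\label{eq:bad}
b(y):=-y|y|^{-1-\alpha}\1_{\{0<|y|\le1\}}.
\end{equation}
Let $z\in C^\theta(\overline D)$ vanish on $\partial D$, and suppose that $z$ is not harmonic in any ball. Then there is no $u\in L^1(D)$ with $b(u)\in\Ld$ and $u=z+\lambda Gb(u)$.
\end{lemma}

\begin{proof}
Suppose that $u$ is such a function. Pointwise inequalities below hold almost everywhere, and $e$ runs through a countable dense set of unit vectors.

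\textbf{Step 1: decay at the boundary.} The function $\varrho:=G1$ is comparable to $\delta$, so $|z|\le L\varrho^\theta$ for some $L$. We have
\[
g:=-\Delta\varrho^\theta=\theta\varrho^{\theta-1}+\theta(1-\theta)\varrho^{\theta-2}|\nabla\varrho|^2\ge0,\qquad g\in\Ld.
\]
Since $\varrho^\theta$ is continuous and vanishes on $\partial D$, it equals $Gg$. Thus
\[
w:=e\cdot(u-z)-L\varrho^\theta=G\bigl(\lambda e\cdot b(u)-Lg\bigr).
\]
On $\{w>0\}$ we have $e\cdot u>0$ and hence $e\cdot b(u)\le0$. Lemma~\ref{l:kato} gives $w\le0$. Therefore $|u|\le L'\delta^\theta$ for some $L'$.

\textbf{Step 2: improvement on a ball.} Put $r(m):=(2d\,m^{1+\alpha}/\lambda)^{1/2}$. As $\theta(1+\alpha)>2$, there is $m_0\in(0,1]$ such that $[z]_{C^\theta}(2r(m))^\theta\le m/8$ for $m\le m_0$. Let $m\le m_0$ and $r=r(m)$, and suppose that $|u|\le m$ on a ball $B(x,2r)\subset D$. On this ball define
\[
v(y):=\frac{5m}8+\frac{m|y-x|^2}{2r^2},\qquad w:=e\cdot\bigl(u-z+z(x)\bigr)-v.
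\]
Then $\Delta v=\lambda m^{-\alpha}/2$, and $w\le0$ outside $B(x,r)$. On $\{w>0\}$ we have $e\cdot u>m/2$, so
\[
\Delta w=\lambda\,\frac{e\cdot u}{|u|^{1+\alpha}}-\frac{\lambda m^{-\alpha}}2\ge0.
\]
By Kato's inequality $\Delta w^+\ge\1_{\{w>0\}}\Delta w$ \cite{Kato}, the function $w^+$ is subharmonic. It has compact support, so it vanishes. On $B(x,r/2)$ this gives $e\cdot u\le v+m/8\le7m/8$, and hence $|u|\le7m/8$.

\textbf{Step 3: iteration.} Choose $x_0\in D$ with $\delta(x_0)=2R$, where $R$ is small. By Step~1, $|u|\le m:=L'(3R)^\theta$ on $B(x_0,R)$. By Step~2, $|u|\le7m/8$ on $B(x_0,R-2r(m))$, and we may repeat the argument. The total loss of radius is
\[
\sum_{i\ge0}2r\bigl((7/8)^im\bigr)=O\bigl(R^{\theta(1+\alpha)/2}\bigr),
\]
which is less than $R/2$ for small $R$. Thus $u=0$ on $B(x_0,R/2)$. There $b(u)=0$, so $z=u-\lambda Gb(u)$ is harmonic in this ball, a contradiction.
\end{proof}

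\begin{proof}[Proof of Theorem~\ref{th:counter}]
Choose $\alpha\in(\frac{2-H}H,\frac np)$ and then $\theta\in(\frac2{1+\alpha},H)$. The drift \eqref{eq:bad} belongs to $L^p(\R^n)$. Almost surely $Z\in C^\theta(\overline D)$. By \eqref{eq:noise}, almost surely $\xi$ does not vanish on any ball with rational centre and radius, so $Z$ is not harmonic in any ball. It remains to apply Lemma~\ref{l:deadcore} with $z=Z$.
\end{proof}

\subsection{Multiscale decomposition of the noise}\label{s:noise}

We use a standard finite-range decomposition of a power law; see, for example, \cite{HaSe}.

\begin{lemma}\label{l:noise}
The noise $\xi$ can be constructed together with independent smooth $\R^n$-valued Gaussian fields $Y,\zeta^{(0)},\zeta^{(1)},\dots$ on $\R^d$ so that the following holds.
\begin{enumerate}[\rm(i)]
\item The $\zeta^{(j)}$ are copies of a centred stationary field $\zeta$ whose components are i.i.d., are not zero, and have a covariance that vanishes at distances at least $1$.
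\item Put $\zeta_j(x):=2^{-jH}\zeta^{(j)}(2^jx)$. The series $S:=\sum_{j\ge0}\zeta_j$ converges almost surely in $C^\theta_{\rm loc}(\R^d)$ for all $\theta<H$, and $X:=Y+S$ satisfies $-\Delta X=\xi$ in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat $n=1$. Take a real radial $g\in C_c^\infty(B(0,\frac12))$, normalized so that
\[
\int_0^\infty t^{d+2H-1}|\widehat g(tq)|^2\,dt=|q|^{-d-2H},\qquad q\ne0.
\]
Let $\zeta$ have the covariance $\int_{1/2}^1t^{2H-1}(g*g)(x/t)\,dt$, which is smooth and vanishes for $|x|\ge1$. The spectral density of $\zeta_j$ is the part of the displayed integral with $2^{-j-1}<t<2^{-j}$. On a fixed ball, the Gaussian maximal inequality gives $\E\|\zeta_j\|_{C^\theta}\le C\sqrt{j+1}\,2^{-j(H-\theta)}$, so the series converges.

Let $\eta$ be an independent centred stationary Gaussian field with spectral density
\[
|q|^4\int_1^\infty t^{d+2H-1}|\widehat g(tq)|^2\,dt.
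\]
This density is integrable near zero and decays rapidly at infinity, so $\eta$ is smooth. Then $\xi:=-\Delta S+\eta$ satisfies \eqref{eq:noise}. Finally, let $Y:=\Gamma*(\chi_D\eta)$, where $\chi_D\in C_c^\infty(\R^d)$ equals $1$ on $D$.
\end{proof}

The function $Z$ is obtained by subtracting from $X$ the harmonic extension of $X|_{\partial D}$. By Proposition~\ref{p:green}(iii), $Z\in C^\theta(\overline D)$ for all $\theta<H$. Moreover,
\begin{equation}\label{eq:ZX}
Z-X\text{ is harmonic in }D,\qquad\|Z-X\|_{C(\overline D)}\le\|X\|_{C(\overline D)},
\end{equation}
and the last norm has all moments by Fernique's theorem.

\begin{remark}
The theorems of Section~\ref{s:results} concern only the law of $Z$, so we may work on the Polish probability space that carries the fields of Lemma~\ref{l:noise}. Indeed, the image of a Borel event under $Z$ is analytic, hence universally measurable, and a random upper bound can be replaced by its infimum over the fibres of $Z$.
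\end{remark}

We now define the martingales used below. Let $\F_k:=\sigma(\zeta_j,\,j<k)$ and $S_k:=\sum_{j<k}\zeta_j$. Each component of $S(x)-S_k(x)$ has standard deviation $\sigma_k=\sigma_02^{-kH}$. Let $P_s$ denote convolution with the Gaussian density $p_s$ on $\R^n$ of covariance $s\,\mathrm{Id}$. Given a function $f$ on $\R^n$ and a Borel map $w\colon U\to\R^n$, put
\begin{equation}\label{eq:Ik}
f_k:=P_{\sigma_k^2}f,\qquad I_k(\varphi):=\int_Uf_k(w+S_k+\varphi)\,dx,\qquad\varphi\colon U\to\R^n.
\end{equation}
For deterministic $w$ and $\varphi$ we have $\E[I_{k+1}(\varphi)\,|\,\F_k]=I_k(\varphi)$. Split $I_{k+1}(\varphi)$ into the integrals over the $2^{kd}$ dyadic subcubes of $U$ of side $2^{-k}$, and group the subcubes by the parities of their indices. Two cubes of the same group are at distance at least $2^{-k}$. Therefore,
\begin{equation}\label{eq:indep}
\text{given $\F_k$, these integrals form $2^d$ groups of independent random variables.}
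\end{equation}

We also record a scaling property. Let $Q$ be an interior dyadic cube of side $\ell=2^{-m}$, and let $h\in\Ld$. For $x\in U^*$ we have
\begin{equation}\label{eq:scale}
(Z+Gh)(x_Q+\ell x)=\ell^H\bigl(w^Q+S^Q+\psi^Q\bigr)(x),
\end{equation}
where $w^Q$, $S^Q$ and $\psi^Q$ are obtained by evaluating $\ell^{-H}(Y+S_m)$, $\ell^{-H}(S-S_m)$ and $\ell^{-H}(Z-X+Gh)$, respectively, at $x_Q+\ell x$. The field $S^Q$, together with its decomposition into scales, is a copy of $S$ and is independent of $w^Q$. Only $\psi^Q$ depends on $h$. By \eqref{eq:ZX},
\begin{equation}\label{eq:psiQ}
-\Delta\psi^Q=\ell^{2-H}h(x_Q+\ell\,\cdot),\qquad\|\psi^Q\|_{L^1(U^*)}\le C\ell^{-H-d}\bigl(\|X\|_{C(\overline D)}+\|h\|_{\Ld}\bigr).
\end{equation}

\subsection{Entropy of potentials}

For $V,M\ge1$, let $\A(V,M)$ be the set of all $\psi\colon U^*\to\R^n$ such that $\|\psi\|_{L^1(U^*)}\le M$ and $\Delta\psi$ is a measure of total variation at most $V$ in $U^*$. This set is unbounded in the uniform norm. It does, however, have small uniform nets once an error that is small in $L^1$ is discarded.

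\begin{lemma}\label{l:entropy}
Let $N\ge d$ be an integer. For all $k\ge0$, $\eps\in(0,1]$ and $V,M\ge1$ there is a finite set $\Net$ of bounded Borel maps $U\to\R^n$ with
\begin{equation}\label{eq:entropy}
\log|\Net|\le C(k+1)^4\Bigl(\frac{2^{k(d-2)}V}\eps+\Bigl(\frac{M+V}\eps\Bigr)^{d/N}\Bigr),
\end{equation}
such that every $\psi\in\A(V,M)$ can be written on $U$ as $\psi=\varphi+r+r'$, where
\[
\varphi\in\Net,\qquad\|r\|_\infty\le\eps,\qquad\|r'\|_{L^1}\le C(k+1)4^{-k}V.
\]
Here $C=C(d,n,N)$.
\end{lemma}

\begin{proof}
Let $\mu:=-\Delta\psi$ in $U^*$, extended by zero. The function $\psi-\Gamma*\mu$ is harmonic in $U^*$, and its $L^1(U^*)$ norm is at most $M+CV$. Hence
\[
\psi=\psi_{\rm sm}+\sum_{j<k}\Gamma_j*\mu+r',\qquad r':=\sum_{j\ge k}\Gamma_j*\mu,
\]
with $\|\psi_{\rm sm}\|_{C^N(\overline U)}\le C(M+V)$. The bound on $r'$ follows from \eqref{eq:Gamma}. We approximate each of the other $k+1$ terms uniformly within $\eps':=\eps/(k+1)$. By Proposition~\ref{p:KT}, the term $\psi_{\rm sm}$ requires a net of log-cardinality at most $C((M+V)/\eps')^{d/N}$.

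Fix $j<k$, and let $R\subset U$ be a dyadic cube of side $2^{-j}$. By \eqref{eq:Gamma}, the restriction of $\Gamma_j*\mu$ to $R$, rescaled to the unit cube, has $C^d$ norm at most
\[
A_R:=C(j+1)2^{j(d-2)}|\mu|(R^*).
\]
The integers $n_R:=\lfloor A_R/\eps'\rfloor$ satisfy
\[
\sum_Rn_R\le\Sigma:=C(k+1)^22^{k(d-2)}V/\eps.
\]
There are at most $(2^{jd}+1)^\Sigma$ such vectors $(n_R)$. Fix one of them. If $n_R=0$, we approximate by zero on $R$. If $n_R\ge1$, Proposition~\ref{p:KT} provides an $\eps'$-net on $R$ of log-cardinality at most $Cn_R$. Thus the $j$-th term requires a net of log-cardinality at most $C(k+1)\Sigma$. Summing over $j<k$ gives \eqref{eq:entropy}.
\end{proof}

\subsection{Main integral bound}

We first work on the unit cube.

\begin{lemma}\label{l:unit}
Suppose that \eqref{eq:cond} holds, and let $\beta>\frac a{2-H}$ and $\eps>0$. Let $f\colon\R^n\to[0,\infty]$ be lower semicontinuous with $\|f\|_\alpha\le1$. Let $w\colon U\to\R^n$ be Borel and let $V,M,t\ge1$. Then, with probability at least $1-e^{-t}$,
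\[
\int_Uf(w+S+\psi)\,dx\le C(V^\beta+M^\eps+t)\qquad\text{for all }\psi\in\A(V,M).
\]
The constant $C$ does not depend on $f,w,V,M,t$.
\end{lemma}

\begin{proof}
We use the notation \eqref{eq:Ik}. Covering $\R^n$ by balls of radius $\sqrt s\wedge1$, we get
\begin{equation}\label{eq:heat}
\|P_sf\|_\infty\le Cs^{-\alpha/2},\qquad\|\nabla P_sf\|_\infty\le Cs^{-(\alpha+1)/2},\qquad0<s\le2\sigma_0^2.
\end{equation}
In particular, $\|f_k\|_\infty\le C2^{ka}$ and $\|\nabla f_k\|_\infty\le C2^{k(a+H)}$. Fix an integer $N\ge d$ with $d/N\le\beta\wedge\eps$, and put
\[
\theta_k:=(k+2)^{-2},\qquad\eps_k:=(\sigma_0\wedge1)2^{-(k+1)H}(k+2)^{-3}.
\]
Let $\Net_k$ be the net of Lemma~\ref{l:entropy} with parameters $k$ and $\eps_k$. Then
\begin{equation}\label{eq:netk}
\log|\Net_k|\le C(k+2)^7\bigl(V2^{k(d-2+H)}+(M+V)^{d/N}2^{kH}\bigr).
\end{equation}

\textbf{Step 1: passing to the net.} We claim that for $i\in\{k,k+1\}$, $y\in\R^n$ and $|z|\le\eps_k$,
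\begin{equation}\label{eq:harnack}
f_i(y+z)\le e^{\theta_k}f_i(y)+Ce^{-(k+1)^2/4}2^{ka}.
\end{equation}
Indeed, let $s=\sigma_i^2$. If $|v|\le(k+2)\sigma_i$, then
\[
p_s(v+z)\le e^{|v||z|/s}p_s(v)\le e^{\theta_k}p_s(v).
\]
Otherwise $|v+z|\ge(k+1)\sigma_i$, and then $p_s(v+z)\le2^{n/2}e^{-(k+1)^2/4}p_{2s}(v+z)$. Integrating against $f(y-v)\,dv$ and using \eqref{eq:heat}, we obtain \eqref{eq:harnack}.

Let $\psi\in\A(V,M)$, and write $\psi=\varphi+r+r'$ with $\varphi\in\Net_k$ as in Lemma~\ref{l:entropy}. We remove $r$ by \eqref{eq:harnack} and $r'$ by the Lipschitz bound on $f_i$. This gives
\begin{equation}\label{eq:compare}
I_{k+1}(\psi)\le e^{\theta_k}I_{k+1}(\varphi)+E_k,\qquad I_k(\varphi)\le e^{\theta_k}I_k(\psi)+E_k,
\end{equation}
where $E_k:=C(k+1)V2^{-k(2-H-a)}$. The last term of \eqref{eq:harnack} has been absorbed in $E_k$.

\textbf{Step 2: concentration.} Fix $\varphi\in\Net_k$. The integrals in \eqref{eq:indep} take values in $[0,C2^{-k(d-a)}]$. We apply Lemma~\ref{l:conc}(i) conditionally on $\F_k$ and take a union bound over $\Net_k$. Outside an event of probability $e^{-t-k-1}$, for all $\varphi\in\Net_k$,
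\begin{equation}\label{eq:bern}
I_{k+1}(\varphi)\le(1+\theta_k)I_k(\varphi)+C\theta_k^{-1}2^{-k(d-a)}\bigl(\log|\Net_k|+t+k+1\bigr).
\end{equation}
Thus, with probability at least $1-e^{-t}$, \eqref{eq:bern} holds for all $k\ge0$. We work on this event.

\textbf{Step 3: summation over scales.} Combining \eqref{eq:netk}, \eqref{eq:compare} and \eqref{eq:bern}, we get for all $\psi\in\A(V,M)$ and $k\ge0$
\[
I_{k+1}(\psi)\le e^{3\theta_k}I_k(\psi)+C(k+2)^9\Bigl(V2^{-k(2-H-a)}+2^{-k(d-H-a)}\bigl((M+V)^{d/N}+t\bigr)\Bigr).
\]
Both $2-H-a$ and $d-H-a$ are positive, and $\sum_k\theta_k<\infty$. Let $k_0\ge0$ be the smallest integer with $2^{k_0(2-H)}\ge V$. We start the recursion from the trivial bound $I_{k_0}(\psi)\le C2^{k_0a}\le CV^{a/(2-H)}$. This yields
\[
\sup_{k\ge k_0}I_k(\psi)\le C(k_0+2)^9V^{a/(2-H)}+C(M+V)^{d/N}+Ct\le C(V^\beta+M^\eps+t).
\]
Since $f$ is nonnegative and lower semicontinuous, $\liminf_kf_k(y_k)\ge f(y)$ whenever $y_k\to y$. As $S_k\to S$, Fatou's lemma gives $\int_Uf(w+S+\psi)\,dx\le\liminf_kI_k(\psi)$, which completes the proof.
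\end{proof}

Next we transfer the bound to all interior cubes at once and remove the semicontinuity assumption.

\begin{corollary}\label{c:local}
Suppose that \eqref{eq:cond} holds, and let $\beta>\frac a{2-H}$ and $\eps>0$. For every Borel $f\colon\R^n\to[0,\infty]$ with $\|f\|_\alpha\le1$ there is a random variable $K$, with all moments bounded independently of $f$, such that almost surely, for all $h\in\Ld$ and all interior dyadic cubes $Q$ of side $\ell$,
\begin{equation}\label{eq:local}
\int_Qf(Z+Gh)\,dx\le K\ell^{d-a-\eps}\bigl(1+\|h\|_{\Ld}\bigr)^\eps\Bigl(1+\ell^{2-H-d}\int_{Q^*}|h|\Bigr)^\beta.
\end{equation}
\end{corollary}

\begin{proof}
By Lemma~\ref{l:lsc} we may assume that $f$ is lower semicontinuous. For $Q$ of side $\ell=2^{-m}$, the function $f^Q(y):=\ell^af(\ell^Hy)$ satisfies $\|f^Q\|_\alpha\le1$. By \eqref{eq:scale},
\[
\int_Qf(Z+Gh)\,dx=\ell^{d-a}\int_Uf^Q(w^Q+S^Q+\psi^Q)\,dx.
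\]
Put $\eps':=\eps/(H+d+1)$. For integers $i,i'\ge0$ and $\tau\ge1$, we apply Lemma~\ref{l:unit}, conditionally on $w^Q$, with the exponent $\eps'$ and
\[
V=2^i,\qquad M=2^{i'},\qquad t=\tau+(d+1)m+i+i'.
\]
There are at most $C2^{md}$ interior cubes of side $2^{-m}$. So for fixed $\tau$ the probabilities of failure, summed over $Q,i,i'$, total at most $Ce^{-\tau}$. Let $\tau_*$ be the smallest $\tau$ for which there is no failure; it has all moments. For all $Q$, all $V,M\ge1$ and all $\psi\in\A(V,M)$ we obtain
\[
\int_Uf^Q(w^Q+S^Q+\psi)\,dx\le C\tau_*\ell^{-\eps'}V^\beta M^{\eps'}.
\]
By \eqref{eq:psiQ}, we may take $\psi=\psi^Q$ with
\[
V=1+\ell^{2-H-d}\int_{Q^*}|h|,\qquad M=1+C\ell^{-H-d}\bigl(\|X\|_{C(\overline D)}+\|h\|_{\Ld}\bigr),
\]
unless $V=\infty$, in which case there is nothing to prove. This gives \eqref{eq:local} with $K=C\tau_*(1+\|X\|_{C(\overline D)})^\eps$.
\end{proof}

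\begin{proof}[Proof of Theorem~\ref{th:krylov}]
Choose $\beta'\in(\frac a{2-H},\beta)$ and $0<\eps<(\beta-\beta')\wedge(2-H-a)$. Put $V:=\|h\|_{\Ld}$. Let $\W_\ell$ be the set of Whitney cubes of side $\ell$. Then $|\W_\ell|\le C\ell^{1-d}$ and $\sum_{Q\in\W_\ell}\int_{Q^*}|h|\le CV/\ell$. By H\"older's inequality,
\[
\sum_{Q\in\W_\ell}\Bigl(1+\ell^{2-H-d}\int_{Q^*}|h|\Bigr)^{\beta'}\le C\ell^{1-d}\bigl(1+(\ell^{-H}V)^{\beta'}\bigr)\le C\ell^{1-d-H}(1+V)^{\beta'}.
\]
Now apply \eqref{eq:local} with $\beta'$ in place of $\beta$, multiply by $\ell$, and sum over $\W$. We get
\[
\int_Df(Z+Gh)\,\delta\,dx\le CK(1+V)^{\beta'+\eps}\sum_{m\ge0}2^{-m(2-H-a-\eps)}.
\]
The series converges, and \eqref{eq:krylov} follows.
\end{proof}

Because $\beta<1$, the last two estimates control any function $h$ that is dominated by $f(Z+Gh)$.

\begin{corollary}[A priori bounds]\label{c:apriori}
Suppose that \eqref{eq:cond} holds, and let $f\colon\R^n\to[0,\infty]$ be Borel with $\|f\|_\alpha<\infty$. Almost surely, for every $L<\infty$, the set
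\[
\mathcal H_L:=\{h\in\Ld:\ |h|\le Lf(Z+Gh)\text{ a.e.}\}
\]
has the following properties. It is bounded in $\Ld$. The functions $Gh$, $h\in\mathcal H_L$, are bounded in $C^\gamma_{\rm loc}(D)$ for every $\gamma<2-a$, and they satisfy $|Gh|\le C\delta^H$ with a common random constant. In particular, they form a relatively compact subset of $C(\overline D)$.
\end{corollary}

\begin{proof}
In this proof $C$ may depend on the realization, on $f$ and on $L$, but not on $h$. Fix $\beta\in(\frac a{2-H},1)$ and a rational $\eps>0$ with $a':=a+2\eps<2-H$.

\textbf{Step 1: mass.} By \eqref{eq:krylov}, $\|h\|_{\Ld}\le C(1+\|h\|_{\Ld})^\beta$. Hence $\|h\|_{\Ld}\le C$.

\textbf{Step 2: growth on small cubes.} For a dyadic cube $Q\subset D$ of side $\ell$, put $m(Q):=\ell^{2-H-d}\int_Q|h|$. Let $m^*(Q)$ be the maximum of $m$ over the $3^d$ cubes of side $\ell$ that make up $Q^*$. By \eqref{eq:local}, for interior $Q$,
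\begin{equation}\label{eq:iter}
m(Q)\le C\ell^{2-H-a-\eps}(1+m^*(Q))^\beta\le C(1+m^*(Q))^\beta.
\end{equation}
By Step~1, $m(Q)\le C\ell^{1-H-d}$ if $\delta\ge\ell$ on $Q$. Choose $J\in\N$ with $(d+H-1)\beta^J\le\eps$, and iterate \eqref{eq:iter} $J$ times. If $\delta\ge\Lambda\ell$ on $Q$, with $\Lambda=\Lambda(J,d)$ large enough, we get $m^*(Q)\le C\ell^{-\eps}$. The first inequality in \eqref{eq:iter} then gives $\int_Q|h|\le C\ell^{d-a'}$.

A ball $B(x,r)$ with $r\le\delta(x)/2$ is covered by a bounded number of such cubes of side comparable to $r$. Therefore
\begin{equation}\label{eq:morrey1}
\int_{B(x,r)}|h|\le Cr^{d-a'},\qquad r\le\delta(x)/2.
\end{equation}
For $r>\delta(x)/2$, summing over the Whitney cubes that meet the ball gives
\begin{equation}\label{eq:morrey2}
\int_{B(x,r)\cap D}|h|\,\delta\le C\sum_{\ell\le Cr}(r/\ell)^{d-1}\ell^{d+1-a'}\le Cr^{d+1-a'},
\end{equation}
where $\ell$ runs over powers of two.

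\textbf{Step 3: regularity.} We use Proposition~\ref{p:green}(ii) with $\theta=H$ and split the integral defining $Gh(x)$ into dyadic annuli around $x$. By \eqref{eq:morrey1} and \eqref{eq:morrey2}, the annulus of radius $r$ contributes at most $C\delta(x)^Hr^{2-a'-H}$. Hence $|Gh|\le C\delta^H$.

Now let $D'$ be an open set with closure in $D$. On $D'$, the function $Gh$ is the sum of $\Gamma*(h\1_{D'})$ and a harmonic function that is bounded in $L^1(D')$. By \eqref{eq:Gamma} and \eqref{eq:morrey1},
\[
\|\nabla^i\Gamma_j*(h\1_{D'})\|_\infty\le C(j+1)2^{j(i-2+a')},\qquad i=0,1,2.
\]
Interpolating and summing over $j$ gives a local $C^\gamma$ bound for every $\gamma<2-a'$. Since $\eps$ can be arbitrarily small, the proof is complete. The relative compactness follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Proof of existence}

\begin{proof}[Proof of Theorem~\ref{th:existence}]
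For $R\in\N$, put $b^R:=b\1_{B(0,R)}$ and $T_R(h):=b^R(Z+Gh)$. By Theorem~\ref{th:krylov} applied to a multiple of $|b|$, almost surely, for some $\beta<1$ and $K<\infty$,
\begin{equation}\label{eq:sublinear}
\|T_R(h)\|_{\Ld}\le\|b(Z+Gh)\|_{\Ld}\le K(1+\|h\|_{\Ld})^\beta,\qquad h\in\Ld,\ R\in\N.
\end{equation}

\textbf{Step 1: continuity and compactness of $T_R$.} Choose $\alpha'>\alpha$ that still satisfies \eqref{eq:cond}. Let $g$ be a mollification of $b^R$. Then $g\in C_c^\infty$ and $\|g\|_\alpha\le\|b\|_\alpha$. Treating the radii below and above $r_0\in(0,1)$ separately, we find
\[
\|b^R-g\|_{\alpha'}\le2r_0^{\alpha'-\alpha}\|b\|_\alpha+r_0^{-n}\|b^R-g\|_{L^1}.
\]
Hence there are $g_j\in C_c^\infty$ such that $F:=\sum_jj|b^R-g_j|$ satisfies $\|F\|_{\alpha'}<\infty$. Since $|b^R-g_j|\le F/j$, Theorem~\ref{th:krylov} applied to $F$ shows that, almost surely, the maps $h\mapsto g_j(Z+Gh)$ converge to $T_R$ uniformly on bounded subsets of $\Ld$. These maps are continuous and compact on $\Ld$, because $G\colon\Ld\to L^1(D)$ is compact and $g_j$ is bounded and Lipschitz. Thus, almost surely, $T_R$ is continuous and compact for every $R\in\N$.

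\textbf{Step 2: fixed point.} Let $\lambda\in\R$. By \eqref{eq:sublinear}, $\lambda T_R$ maps a large closed ball of $\Ld$ into itself. Schauder's theorem gives $h=\lambda T_R(h)$. We have $|h|\le|\lambda||b|(Z+Gh)$, so by Corollary~\ref{c:apriori} the function $u:=Z+Gh$ is bounded by a constant independent of $R$. When $R$ exceeds this constant, $b^R(u)=b(u)$ and $u$ solves \eqref{eq:main}.

For an arbitrary solution $u$, Corollary~\ref{c:apriori} applies to $h=\lambda b(u)$ and gives the regularity stated in (i).

\textbf{Step 3: stability.} In the setting of (ii), choose $c_j\ge1$ with $c_j\to\infty$ and $\sum_jc_j\|b_j-b\|_\alpha<\infty$. Put $f:=|b|+\sum_jc_j|b_j-b|$. Then $\|f\|_\alpha<\infty$, $|b_j|\le f$ and $|b_j-b|\le f/c_j$.

Let $h_j:=\lambda b_j(u_j)$. By Corollary~\ref{c:apriori}, $(h_j)$ is bounded in $\Ld$ and $(u_j)$ is relatively compact in $C(\overline D)$. Take $R>\sup_j\|u_j\|_\infty$. By Theorem~\ref{th:krylov},
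\[
\|h_j-\lambda T_R(h_j)\|_{\Ld}\le|\lambda|c_j^{-1}\|f(Z+Gh_j)\|_{\Ld}\to0.
\]
Suppose that $u_j\to u$ along a subsequence. By Step~1, along a further subsequence $h_j$ converges in $\Ld$ to some $h$ with $h=\lambda T_R(h)$. Then $u=Z+Gh$ and $\|u\|_\infty<R$, so $u$ solves \eqref{eq:main}. This proves (ii). The case $b_j=b$ shows that the set of solutions is compact.

\textbf{Step 4: measurability.} By Fubini's theorem, the set
\[
\{(z,u)\in C(\overline D)^2:\ b(u)\in\Ld,\ u=z+\lambda Gb(u)\}
\]
is Borel. Its projection on the first coordinate has full measure for the law of $Z$. The Jankov--von Neumann theorem \cite[Theorem~18.1]{Kechris} provides a universally measurable selection $z\mapsto u$ on this projection.
\end{proof}

\subsection{Proof of uniqueness}

The difference of two solutions satisfies a linear equation whose potential is an average of $\nabla b$ along perturbations of $Z$. We bound this potential in terms of $\|b\|_\infty$ alone. The argument follows that of Lemma~\ref{l:unit}, with cancellations taking the place of positivity.

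\begin{lemma}\label{l:signed}
Let $H<\frac d{d+2}$ and $\eps>0$. Let $g\colon\R^n\to[-1,1]$ be smooth with bounded derivatives, and let $1\le i\le n$. There is a random variable $K$, with all moments bounded independently of $g$, such that almost surely
\[
\Bigl|\int_Q\partial_ig(Z+Gh)\,dx\Bigr|\le K\ell(Q)^{d-H-\eps}
\]
for all interior dyadic cubes $Q$ and all Borel $h\colon D\to\R^n$ with $|h|\le1$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the unit cube.} Let $\mathcal B(M)$ be the set of $\psi$ with $\|\Delta\psi\|_{L^\infty(U^*)}\le1$ and $\|\psi\|_{L^1(U^*)}\le M$. We claim that for every $\eps'>0$, every Borel $w$ and all $M,t\ge1$, with probability at least $1-2e^{-t}$,
\begin{equation}\label{eq:signedunit}
\Bigl|\int_U\partial_ig(w+S+\psi)\,dx\Bigr|\le C(M^{\eps'}+t)\qquad\text{for all }\psi\in\mathcal B(M).
\end{equation}
We use \eqref{eq:Ik} with $f=\partial_ig$. Then $\|f_k\|_\infty\le C2^{kH}$ and $\|\nabla f_k\|_\infty\le C2^{2kH}$. The assumption on $H$ means that $H+dH/2<d/2$. So we can choose $\gamma\in(1,2)$ and $\kappa>0$ with
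\[
\nu:=\frac d2-H-\frac{d(2H+\kappa)}{2\gamma}>0.
\]
Fix an integer $N\ge2$ with $d/N\le2\eps'$. Each $\psi\in\mathcal B(M)$ is the sum of a Newtonian potential, of norm at most $C$ in $C^\gamma(\overline U)$, and a harmonic function, of norm at most $CM$ in $C^N(\overline U)$. By Proposition~\ref{p:KT}, $\mathcal B(M)$ has a uniform net $\Net_k$ on $U$ of mesh $2^{-k(2H+\kappa)}$ with
\[
\log|\Net_k|\le CM^{2\eps'}2^{k(2H+\kappa)d/\gamma}.
\]
Replacing $\psi$ by the nearest $\varphi\in\Net_k$ changes $I_k$ and $I_{k+1}$ by at most $C2^{-k\kappa}$.

The integrals in \eqref{eq:indep} are bounded by $C2^{-kd+kH}$. By Lemma~\ref{l:conc}(ii) and a union bound, outside an event of probability $2e^{-t-k-1}$, for all $\varphi\in\Net_k$,
\[
|I_{k+1}(\varphi)-I_k(\varphi)|\le C2^{kH-kd/2}\bigl(\log|\Net_k|+t+k+1\bigr)^{1/2}\le C2^{-k\nu}(M^{\eps'}+t).
\]
Finally, $|I_0(\psi)|\le C$, and $I_k(\psi)$ converges to the integral in \eqref{eq:signedunit} because $f$ is bounded and Lipschitz. Summing over $k$ proves the claim.

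\textbf{Step 2: scaling.} For $Q$ of side $\ell$, put $g^Q(y):=g(\ell^Hy)$. By \eqref{eq:scale},
\[
\int_Q\partial_ig(Z+Gh)\,dx=\ell^{d-H}\int_U\partial_ig^Q(w^Q+S^Q+\psi^Q)\,dx.
\]
By \eqref{eq:psiQ}, $\psi^Q\in\mathcal B(M)$ with $M=C\ell^{-H-d}(1+\|X\|_{C(\overline D)})$. We apply \eqref{eq:signedunit} to $g^Q$ with $\eps'=\eps/(H+d+1)$, and take the same union bound over $Q$ and dyadic $M$ as in Corollary~\ref{c:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uniqueness}]
Existence follows from Theorem~\ref{th:existence}, since $\|b\|_\alpha<\infty$ for every $\alpha>0$.

\textbf{Step 1: choice of the event.} Let $b_j$ be mollifications of $b$. Then $|b_j|\le1$, and $b_j\to b$ outside a Borel set $E$ of Lebesgue measure zero. Apply Theorem~\ref{th:krylov}, with a small $\alpha$, to a multiple of the function that equals $\infty$ on $E$ and $1$ elsewhere. It follows that, almost surely, for all $h\in\Ld$ we have $Z+Gh\notin E$ a.e.\ in $D$. Consequently,
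\begin{equation}\label{eq:ae}
b_j(Z+Gh)\to b(Z+Gh)\quad\text{a.e.\ in $D$, for all }h\in\Ld.
\end{equation}
Fix $\eps\in(0,1-H)$. Let $K_j$ be the largest of the random variables given by Lemma~\ref{l:signed} for the partial derivatives of the components of $b_j$. By Fatou's lemma, $K:=\liminf_jK_j$ has all moments bounded independently of $b$.

\textbf{Step 2: energy estimate.} Let $|\lambda|\le1$, and let $u_0,u_1$ be two solutions. Their difference $v:=u_1-u_0=\lambda G(b(u_1)-b(u_0))$ belongs to $C^1(\overline D)\cap W^{2,2}(D)$ and vanishes on $\partial D$. For $s\in[0,1]$, the function $u_s:=u_0+sv$ has the form $Z+Gh_s$ with $|h_s|\le1$. By \eqref{eq:ae} and dominated convergence,
\[
\int_D|\nabla v|^2=\lambda\int_D\bigl(b(u_1)-b(u_0)\bigr)\cdot v=\lambda\lim_{j\to\infty}\int_0^1\int_Dv\cdot\nabla b_j(u_s)\,v\,dx\,ds.
\]
By Lemma~\ref{l:signed}, each entry of the matrix $\nabla b_j(u_s)$ satisfies the assumption of Lemma~\ref{l:form} with $L=K_j$ and $\kappa=H+\eps<1$. Therefore
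\[
\int_D|\nabla v|^2\le C|\lambda|K\int_D|\nabla v|^2.
\]
If $|\lambda|\le\lambda_0:=(1+2CK)^{-1}$, this forces $v=0$.
\end{proof}

\appendix
\section{Appendix}

\begin{proposition}[The Green operator]\label{p:green}
The following holds.
\begin{enumerate}[\rm(i)]
\item $G$ is bounded from $L^\infty(D)$ to $C^{1,1/2}(\overline D)\cap W^{2,2}(D)$ and compact from $\Ld$ to $L^1(D)$. The function $G1$ is smooth on $\overline D$ and comparable to $\delta$.
\item For every $\theta\in(0,1]$, the Green function satisfies
\[
0\le G(x,y)\le C\delta(x)^\theta|x-y|^{2-d-\theta}\Bigl(1\wedge\frac{\delta(y)}{|x-y|}\Bigr).
\]
\item For $\theta\in(0,1)$, the harmonic extension of a function in $C^\theta(\partial D)$ belongs to $C^\theta(\overline D)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The bounds in (i) follow from elliptic regularity and Hopf's lemma \cite{GT}. They show that $h\mapsto Gh/\delta$ is compact on $L^\infty(D)$, and the compactness on $\Ld$ follows by duality. Part (ii) is a consequence of the classical estimates \cite{GW,CZ}
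\[
G(x,y)\le C|x-y|^{2-d}\Bigl(1\wedge\frac{\delta(x)}{|x-y|}\Bigr)\Bigl(1\wedge\frac{\delta(y)}{|x-y|}\Bigr)
\]
for $d\ge3$, and $G(x,y)\le C\log(1+\delta(x)\delta(y)|x-y|^{-2})$ for $d=2$. Part (iii) follows from the bound $C\delta(x)|x-y|^{-d}$ on the Poisson kernel and the interior gradient estimate.
\end{proof}

\begin{lemma}[Maximum principle]\label{l:kato}
Let $F\in\Ld$ be scalar and $w=GF$. If $F\le0$ a.e.\ on $\{w>0\}$, then $w\le0$ a.e.
\end{lemma}

\begin{proof}
Let $\Phi$ be smooth and convex with bounded derivative, zero on $(-\infty,0]$ and positive on $(0,\infty)$. For $F\in C_c^\infty(D)$ we have $-\Delta\Phi(w)\le\Phi'(w)F$, and so
\[
\int_D\Phi(w)\le\int_D\Phi'(w)\,F\,G1.
\]
By approximation this inequality holds for all $F\in\Ld$. Under our assumption its right-hand side is nonpositive.
\end{proof}

\begin{proposition}[Kolmogorov--Tikhomirov \cite{KT}]\label{p:KT}
Let $\gamma>0$ and $0<\eps\le A$. The ball of radius $A$ in $C^\gamma([0,1]^d;\R^n)$ has an $\eps$-net in the uniform norm of log-cardinality at most $C(\gamma,d,n)(A/\eps)^{d/\gamma}$.
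\end{proposition}

\begin{lemma}[Concentration]\label{l:conc}
Let $X_1,\dots,X_J$ be random variables that can be split into $2^d$ groups, each consisting of independent variables. Let $t>0$.
\begin{enumerate}[\rm(i)]
\item If $0\le X_i\le m$ and $\theta\in(0,1]$, then $\P\bigl(\sum X_i>(1+\theta)\sum\E X_i+2^dmt/\theta\bigr)\le e^{-t}$.
\item If $|X_i|\le m$, then $\P\bigl(|\sum(X_i-\E X_i)|>m\sqrt{2^{d+1}Jt}\bigr)\le2e^{-t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
H\"older's inequality over the groups gives $\E\exp(2^{-d}s\sum X_i)\le\prod_i(\E e^{sX_i})^{2^{-d}}$. For (i), take $s=\theta/m$. Since $e^y\le1+(1+\theta)y$ on $[0,\theta]$, we have $\E e^{sX_i}\le\exp(s(1+\theta)\E X_i)$, and Markov's inequality concludes. For (ii), use Hoeffding's bound $\E e^{s(X_i-\E X_i)}\le e^{s^2m^2/2}$ and optimize in $s$.
\end{proof}

\begin{lemma}[Semicontinuous majorants]\label{l:lsc}
For every Borel $f\colon\R^n\to[0,\infty]$ with $\|f\|_\alpha\le1$ there is a lower semicontinuous $\widetilde f\ge f$ with $\|\widetilde f\|_\alpha\le C(n,\alpha)$.
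\end{lemma}

\begin{proof}
For a Borel set $E$ we have $\|\1_E\|_\alpha\le C|E|^{1\wedge(\alpha/n)}$. By outer regularity, there are open sets $O_i\supset\{f\ge i\}$ such that $E_i:=O_i\setminus\{f\ge i\}$ satisfies $\|\1_{E_i}\|_\alpha\le2^{-i}$. The function $\widetilde f:=1+\sum_{i\ge1}\1_{O_i}$ is lower semicontinuous, and $f\le\widetilde f\le1+f+\sum_i\1_{E_i}$.
\end{proof}

\begin{lemma}[Form bound]\label{l:form}
Let $\kappa\in(0,1)$. Let $A\in L^\infty(D)$ be a scalar function with $|\int_QA|\le L\ell(Q)^{d-\kappa}$ for all interior dyadic cubes $Q$. Then for all scalar $v_1,v_2\in C^1(\overline D)$ that vanish on $\partial D$,
\[
\Bigl|\int_DAv_1v_2\Bigr|\le CL\int_D\bigl(|\nabla v_1|^2+|\nabla v_2|^2\bigr).
\]
\end{lemma}

\begin{proof}
Put $\phi:=v_1v_2$, and let $\Pi_k$ denote averaging over the dyadic cubes of side $2^{-k}$. Let $Q\in\W$ have side $2^{-m}$. All its dyadic subcubes are interior, so $|\Pi_kA|\le L2^{k\kappa}$ on $Q$ for $k\ge m$. We have
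\[
\int_QA\phi=\int_Q\Pi_mA\,\Pi_m\phi+\sum_{k\ge m}\int_Q\Pi_{k+1}A\,(\Pi_{k+1}\phi-\Pi_k\phi).
\]
By Poincar\'e's inequality, $\|\Pi_{k+1}\phi-\Pi_k\phi\|_{L^1(Q)}\le C2^{-k}\|\nabla\phi\|_{L^1(Q)}$. Summing over $k$ and then over $Q\in\W$ gives
\[
\Bigl|\int_DA\phi\Bigr|\le CL\int_D\bigl(\delta^{-\kappa}|\phi|+|\nabla\phi|\bigr).
\]
The claim follows from Hardy's inequality $\int_D\delta^{-2}v_i^2\le C\int_D|\nabla v_i|^2$.
\end{proof}

\end{document}
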